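\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{Competitive Many-to-One Matching: Short Proofs from Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two central theorems of \citet{KW} on many-to-one matching with peer effects. The first says that competitive equilibria exist and coincide with the solutions of the planner's problem and its dual. We prove it by showing that there are cheapest prices that deter entry, and that such prices clear the market. The second describes equilibrium by intervals of segregation and compression when output depends on a workforce's mean skill. We derive it from one identity for the aggregate wage bill. Both theorems are proved under their original assumptions. No duality theorem, optimal transport plan, disintegration, or martingale coupling is used.

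\medskip
\noindent\textsc{Keywords}: matching, competitive equilibrium, peer effects, duality, majorization, weak optimal transport, Bayesian persuasion.

\noindent\textsc{JEL codes}: C78, D51, D82.
\end{abstract}

\section{Introduction}\label{s:intro}

A firm hires a whole workforce, and a school admits a whole class. In such markets, what one person contributes depends on who else is present. Can prices attached to individuals still support an efficient assignment? If so, which firms hire workers of a single skill level, and which draw on a range of skills?

\citet{KW}, henceforth KW, answer these questions with two theorems. Their Theorem~1 establishes existence and both welfare theorems for any Lipschitz production function on compact type spaces. Their Theorem~4 identifies the equilibrium matching and prices when output depends on mean skill, with complementarity between firms and workforces and decreasing returns to skill. This paper gives simpler proofs of both.

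KW prove existence by studying how assignments respond to changes in the population. They move an assignment along two optimal transport plans, deduce that the planner's value is Lipschitz in the population, obtain a supergradient from the theorem of \citet{Gale}, and represent it by prices using the Kantorovich--Rubinstein theorem. We hold the population fixed and vary prices. Any prices that deter entry can be cut to prices with the same Lipschitz constant as the production function, so cheapest such prices exist. If these prices failed to clear the market, they could be made cheaper still. This gives an equilibrium, and the welfare theorems follow by integration.

KW's characterization rests on a second duality theorem, the theorem of \citet{Blackwell}, and eleven lemmas. We start instead from the requirement that wages paid equal wages received. The difference between the two is a sum of two nonnegative terms, so each term is zero. One term determines the matching, and the other determines the wages of workers at the extremes of the skill distribution. The integration by parts behind this identity also gives uniqueness, so no candidate equilibrium has to be constructed or verified.

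\smallskip
\textbf{Related Literature.} The model and both theorems are due to KW, whose existence proof extends an argument of \citet{DK} for Bayesian persuasion. Our contribution is the proofs, and several of their ingredients are known.

The price cut is the Lipschitz envelope familiar from \citet{McShane}. The idea of using a Lipschitz reduction and compactness to solve the dual problem appears in weak optimal transport in \citet[Section~5]{BBP19}, the closest precedent for our existence proof. Their setting corresponds to output that is concave in the workforce, and they start from a separately proved duality theorem. \citet{ABP} and \citet{BPRS} treat duality without concavity, the latter with dual solutions that are integrable rather than Lipschitz. A route through these papers would import their duality theory, which we replace by a one-paragraph market-clearing argument. That argument adapts the classical optimality criterion for best uniform approximation \citep{Cheney}. Solving the dual problem first is also the approach of \citet{Gangbo} in optimal transport and of \citet{Dizdar} in linear persuasion.

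For the characterization, the closest work before KW is \citet{ACJ} and \citet{BBP20}, who treat losses that are convex in the gap between firm type and mean skill. Convex price functions for means come from \citet{DM}. Combining a tangent-line inequality with integration by parts is a standard device for majorization, as in \citet{FL}. Related calculations underlie ironing \citep{Myerson,KangWatt}, and KW themselves integrate the wage bill by parts over worker types. We integrate over firm types and keep the tangent-line remainder. This avoids translating between intervals of firms and intervals of workers.

\smallskip
Section~\ref{s:model} sets out the model. Section~\ref{s:exist} treats existence and efficiency, Section~\ref{s:mean} treats the mean-measurable case, and Section~\ref{s:disc} records two by-products. Complete proofs are in Appendix~\ref{a:proofs}.

\section{Model}\label{s:model}

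Let $(X,\rho_X)$ and $(Y,\rho_Y)$ be compact metric spaces of firm and worker types, with population distributions $\mu\in\Delta(X)$ and $\nu\in\Delta(Y)$. Here $\Delta(\cdot)$ denotes Borel probability measures, and $C(\cdot)$ and $\Lip(\cdot)$ denote continuous and Lipschitz functions. A \emph{workforce} is a distribution $\eta\in\Delta(Y)$. Workforces are compared by the Kantorovich--Rubinstein distance
\[
\lVert\eta-\eta'\rVert=\sup\{\E_\eta[h]-\E_{\eta'}[h]:\ h \text{ is $1$-Lipschitz on } Y\}.
\]
Firm $x$ produces $V(x,\eta)$ with workforce $\eta$. The only assumption on $V$ is that, for some $L$,
\begin{equation}\label{e:lip}
|V(x,\eta)-V(x',\eta')|\le L\bigl(\rho_X(x,x')+\lVert\eta-\eta'\rVert\bigr),\quad\text{for all }(x,\eta),(x',\eta').
\end{equation}
An \emph{assignment} is a distribution $\gamma\in\Delta(X\times\Delta(Y))$ that uses up both populations: $\gamma_X=\mu$ and $\E_\gamma[\eta]=\nu$.

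Given profits $p\in C(X)$ and wages $q\in C(Y)$, write
\[
(p\oplus q)(x,\eta)=p(x)+\E_\eta[q]\qquad\text{and}\qquad K(p,q)=\E_\mu[p]+\E_\nu[q].
\]
The continuous function $p\oplus q$ is the payment to a firm and its workforce, and $K(p,q)$ is the \emph{cost} of paying everyone. Call $(p,q)$ \emph{admissible} if $p\oplus q\ge V$ on $X\times\Delta(Y)$, so that no entrant can profit.

\begin{definition}\label{d:CE}
A \emph{competitive equilibrium} $(\gamma;p,q)$ consists of an assignment $\gamma$ and admissible prices $(p,q)\in\Lip(X)\times\Lip(Y)$ such that $p\oplus q=V$ on $\supp(\gamma)$.
\end{definition}

\section{Existence and Welfare Theorems}\label{s:exist}

The planner's problem and its dual are
\begin{align}
&\max\{\E_\gamma[V]:\ \gamma\text{ is an assignment}\},\tag{P}\label{P}\\
&\min\{K(p,q):\ (p,q)\in\Lip(X)\times\Lip(Y)\text{ is admissible}\}.\tag{D}\label{D}
\end{align}

\begin{theorem}[KW, Theorem 1]\label{t:exist}
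There is a competitive equilibrium. The competitive equilibria are exactly the triples $(\gamma;p,q)$ in which $\gamma$ solves \eqref{P} and $(p,q)$ solves \eqref{D}.
\end{theorem}

The logic is as follows. Suppose that worker $y$ earns more than $q(y')+L\rho_Y(y,y')$ for some $y'$. Replacing $y$ by $y'$ loses at most $L\rho_Y(y,y')$ of output per worker. So the wage of $y$ can be cut to this level without inviting entry, because any entrant would have done at least as well with $y'$. Making all such cuts, on both sides of the market, leaves $L$-Lipschitz prices. The Arzel\`a--Ascoli theorem then gives cheapest admissible prices.

At these prices, consider the firm--workforce pairs that exactly break even. If the population could not be divided into such pairs, a separating hyperplane would give a price change that raises the payment to each of them and lowers total cost. A small change in this direction preserves admissibility, which is a contradiction.

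\begin{remark}[Relation to Bayesian Persuasion]
With a single firm type, Theorem~\ref{t:exist} is the strong duality theorem of \citet{DK} for Lipschitz objectives. Our proof therefore gives that result without their theorem that concavification preserves Lipschitz continuity.
\end{remark}

\section{Mean-Measurable Production}\label{s:mean}

Now let $X=[\ul x,\ol x]$ and $Y=[\ul y,\ol y]$ be nondegenerate intervals, and let $\mu$ and $\nu$ have cdfs $F$ and $G$ with continuous, strictly positive densities. Output is $V(x,\eta)=v(x,\E_\eta[y])$, where $v$ is twice continuously differentiable on $X\times Y$ and $v_{zz}<0<v_{xz}$. Condition \eqref{e:lip} holds because $v$ is Lipschitz and $|\E_\eta[y]-\E_{\eta'}[y]|\le\lVert\eta-\eta'\rVert$. Throughout, ``increasing'' means weakly increasing.

\subsection{Competitive Equilibrium}

KW state their characterization in terms of the joint distribution $J$ of firm type $x$ and mean skill $z$. Write $H\succeq G$ if $H$ and $G$ have the same mean and $\E_H[(k-z)_+]\le\E_G[(k-z)_+]$ for all $k\in Y$. This is their majorization order, since $\E_H[(k-z)_+]=\int_{\ul y}^kH(z)\,\df z$.

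\begin{definition}\label{d:CEL}
A \emph{competitive equilibrium} $(J;p,q)$ consists of an assignment $J\in\Delta(X\times Y)$ with $J_X=F$ and $J_Y\succeq G$, and prices $(p,q)\in\Lip(X)\times\Lip(Y)$, such that
\begin{enumerate}
\item $p(x)+q(z)\ge v(x,z)$ on $X\times Y$, with equality on $\supp(J)$; and
\item $q$ is convex and $\E_{J_Y}[q]=\E_G[q]$.
\end{enumerate}
\end{definition}

We need only one direction of KW's equivalence between the two definitions. It has a direct proof from the firm's first-order condition.

\begin{lemma}\label{l:mean}
Let $(\gamma;p,q)$ satisfy Definition~\ref{d:CE}, and let $J$ be the distribution of $(x,\E_\eta[y])$ under $\gamma$. Then $(J;p,q)$ satisfies Definition~\ref{d:CEL}.
\end{lemma}

\subsection{Equilibrium Characterization}

Under complete segregation by skill, firm $x$ hires type $S(x)=G^{-1}(F(x))$. The map $S$ is a continuous, strictly increasing bijection that carries $F$ to $G$. A \emph{matching} is an increasing map $T:X\to Y$ such that
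\begin{equation}\tag{F}\label{F}
B_T(x):=\int_{\ul x}^x(T-S)\,\df F\ge0\quad\text{for all }x\in X,\qquad\text{and}\qquad B_T(\ol x)=0.
\end{equation}
Thus $B_T(x)$ is the extra skill that firms below $x$ employ relative to segregation. The \emph{compression intervals} of $T$ are the components of the open set $\{B_T>0\}$.

\begin{theorem}[KW, Theorem 4]\label{t:char}
Equilibria in the sense of Definition~\ref{d:CEL} exist and have the following properties.
\begin{enumerate}
\item All have the same assignment. Its support is the graph of a continuous, strictly increasing matching $T$.
\item Among all matchings, $T$ is the only one for which $v_z(x,T(x))$ is increasing on $X$ and constant on every compression interval.
\item A pair $(p,q)$ gives equilibrium prices if and only if, for some $c\in\R$,
\begin{align}
p(x)&=c+\int_{\ul x}^xv_x(s,T(s))\,\df s,\quad x\in X,\label{e:p}\\
q(y)&=\begin{cases}
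v(\ul x,T(\ul x))-c+\int_{T(\ul x)}^yv_z(T^{-1}(s),s)\,\df s,&T(\ul x)\le y\le T(\ol x),\\[2pt]
q(T(\ul x))+v_z(\ul x,T(\ul x))\,(y-T(\ul x)),&y<T(\ul x),\\[2pt]
q(T(\ol x))+v_z(\ol x,T(\ol x))\,(y-T(\ol x)),&y>T(\ol x).
\end{cases}\label{e:q}
\end{align}
\end{enumerate}
\end{theorem}

To see the idea, let $\lambda(x)=v_z(x,T(x))$ be firm $x$'s marginal value of skill. Profit maximization makes $\lambda(x)$ the slope of a line supporting $q$ at $T(x)$, and it makes $\lambda$ increasing. Let $R(x)\ge0$ be the height of $q$ above this line at $S(x)$. Then
\begin{equation}\label{e:key}
\underbrace{\E_G[q]-\E_{J_Y}[q]}_{\text{wages received minus wages paid}}=\int_XR\,\df F+\int_XB_T\,\df\lambda.
\end{equation}
The left side is zero, and both terms on the right are nonnegative. That the second vanishes says that $\lambda$ is constant on compression intervals. That the first vanishes gives the two linear pieces of \eqref{e:q}.

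\section{Discussion}\label{s:disc}

We close with two consequences of the proofs.

\textbf{Regularity of Prices.} In every equilibrium of the general model, $p$ is $L$-Lipschitz on $\supp(\mu)$ and $q$ is $L$-Lipschitz on $\supp(\nu)$. Indeed, equilibrium prices solve \eqref{D}, so the price cut cannot lower their cost. It therefore leaves them unchanged on the supports.

\textbf{A Single Wage Equation.} In the mean-measurable case, $R=0$ means that the line supporting $q$ at $T(x)$ also supports it at $S(x)$. Since $S$ is onto and $\lambda\circ S^{-1}$ is continuous, $q$ is continuously differentiable on $Y$, with
\[
q'(S(x))=v_z(x,T(x)),\quad\text{for all }x\in X.
\]
This covers all three cases of \eqref{e:q}. A worker's return to skill is the marginal value of skill at the firm of the same rank, whether or not that firm employs her.

\appendix

\section{Proofs}\label{a:proofs}

Beyond one-variable calculus and Jensen's inequality, we use four textbook facts \citep[see][]{AB,Dudley}.
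\begin{itemize}
\item For a compact metric space $Z$, the set $\Delta(Z)$ is weak$^\star$ compact, the Kantorovich--Rubinstein distance metrizes it, and finitely supported measures are dense in it.
\item \emph{Arzel\`a--Ascoli theorem.} A uniformly bounded sequence of $L$-Lipschitz functions on $Z$ has a uniformly convergent subsequence.
\item \emph{Separation theorem.} If $(\mu,\nu)$ lies outside a nonempty, convex, weak$^\star$ compact set $M\subset\Delta(X)\times\Delta(Y)$, then there is $(a,b)\in C(X)\times C(Y)$ with $\E_\mu[a]+\E_\nu[b]<\min_{(\mu',\nu')\in M}(\E_{\mu'}[a]+\E_{\nu'}[b])$.
\item \emph{Maximum theorem.} If a continuous function on $X\times Y$ has a unique maximizer in $Y$ for each $x$, then the maximizer is continuous in $x$.
\end{itemize}

\subsection{Existence and Welfare Theorems}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
\emph{Step 1: Admissible prices can be cut to admissible $L$-Lipschitz prices.} Given a continuous admissible pair $(p,q)$, set
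\[
\hat p(x)=\min_{x'\in X}\{p(x')+L\rho_X(x,x')\},\qquad \hat q(y)=\min_{y'\in Y}\{q(y')+L\rho_Y(y,y')\}.
\]
These functions are $L$-Lipschitz, with $\hat p\le p$ and $\hat q\le q$. Fix $x$ and a finitely supported workforce $\eta=\sum_iw_i\delta_{y_i}$. Let $x'$ and $y_i'$ attain the minima at $x$ and $y_i$, and let $\eta'=\sum_iw_i\delta_{y_i'}$. By the definition of the distance, $\lVert\eta-\eta'\rVert\le\sum_iw_i\rho_Y(y_i,y_i')$. Hence, by admissibility and \eqref{e:lip},
\begin{align*}
\hat p(x)+\E_\eta[\hat q]&=p(x')+\E_{\eta'}[q]+L\Bigl(\rho_X(x,x')+\sum\nolimits_iw_i\rho_Y(y_i,y_i')\Bigr)\\
&\ge V(x',\eta')+L\bigl(\rho_X(x,x')+\lVert\eta-\eta'\rVert\bigr)\ \ge\ V(x,\eta).
\end{align*}
By density and continuity, $\hat p(x)+\E_\eta[\hat q]\ge V(x,\eta)$ for every $\eta$.

\smallskip
\emph{Step 2: Cheapest prices exist.} The pair $(\max V,0)$ is admissible. Every admissible pair costs at least $\min V$, as $p(x)+\E_\nu[q]\ge V(x,\nu)$ for all $x$. Take a sequence $(p_n,q_n)$ that minimizes $K$ over continuous admissible pairs. By Step~1, we may take it $L$-Lipschitz. Moving a constant from $q_n$ to $p_n$, we may also take $\E_\nu[q_n]=0$, so that $\E_\mu[p_n]=K(p_n,q_n)$ is bounded. On a compact space, $L$-Lipschitz functions with bounded means are uniformly bounded. So a subsequence converges uniformly. Its limit $(p,q)$ is $L$-Lipschitz, admissible, and cheapest among all continuous admissible pairs.

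\smallskip
\emph{Step 3: Cheapest prices clear the market.} The set $\Lambda=\{p\oplus q=V\}$ is compact. It is nonempty, as otherwise $p$ could be lowered by a constant. The set
\[
M=\{(\gamma_X,\E_\gamma[\eta]):\ \gamma\in\Delta(\Lambda)\}
\]
is convex and compact, being a continuous affine image of $\Delta(\Lambda)$, and it contains $(\delta_x,\eta)$ for each $(x,\eta)\in\Lambda$. Suppose that $(\mu,\nu)\notin M$. By separation, and after adding a constant to $a$, there are continuous $a$ and $b$ with
\[
K(a,b)<0<\min_\Lambda\,(a\oplus b).
\]
The compact set $\{a\oplus b\le0\}$ misses $\Lambda$, so $p\oplus q-V$ has a positive lower bound on it. Thus, for small $\eps>0$, the pair $(p+\eps a,q+\eps b)$ satisfies the admissibility inequality on this set. It also satisfies it elsewhere, since there $a\oplus b>0$. This pair costs less than $(p,q)$, a contradiction. So some $\gamma\in\Delta(\Lambda)$ is an assignment, and $(\gamma;p,q)$ is an equilibrium.

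\smallskip
\emph{Step 4: Welfare theorems.} For any assignment $\gamma$ and any admissible Lipschitz pair $(p,q)$,
\[
K(p,q)-\E_\gamma[V]=\E_\gamma[\,p\oplus q-V\,]\ge0.
\]
The integrand is continuous and nonnegative, so equality holds if and only if $(\gamma;p,q)$ is an equilibrium. As an equilibrium exists, \eqref{P} and \eqref{D} have the same value. Equality therefore holds if and only if $\gamma$ solves \eqref{P} and $(p,q)$ solves \eqref{D}.
\end{proof}

\subsection{Equilibrium Characterization}

\begin{proof}[Proof of Lemma~\ref{l:mean}]
Fix $(x,\eta)\in\supp(\gamma)$ with mean skill $z$, and fix $y\in Y$. The firm breaks even with $\eta$ and does no better with $(1-t)\eta+t\delta_y$, so $t(q(y)-\E_\eta[q])\ge v(x,z+t(y-z))-v(x,z)$ for $t\in(0,1]$. Dividing by $t$ and letting $t\downarrow0$ gives
\[
q(y)\ge\ell_{x,\eta}(y):=\E_\eta[q]+v_z(x,z)(y-z).
\]
Both sides have the same mean under $\eta$, so they agree on $\supp(\eta)$. The union of these supports is dense in $Y$, since the workforces average to $G$. The supremum of the lines $\ell_{x,\eta}$ is convex, is Lipschitz because $v_z$ is bounded, and equals $q$ on this dense set. Hence it equals $q$, and $q$ is convex.

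Now $q(z)\ge\ell_{x,\eta}(z)=\E_\eta[q]\ge q(z)$, by Jensen's inequality. So $q(z)=\E_\eta[q]$ on $\supp(\gamma)$. This gives $\E_{J_Y}[q]=\E_G[q]$, and it gives $p(x)+q(z)=v(x,z)$ on $\supp(J)$, which is the image of $\supp(\gamma)$. Admissibility at $\eta=\delta_z$ gives $p(x)+q(z)\ge v(x,z)$ everywhere. Finally, $J_X=F$, and $J_Y\succeq G$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
For any matching $T$ and any continuous increasing $\lambda:X\to\R$, integration by parts and \eqref{F} give
\begin{equation}\label{e:parts}
\int_X\lambda\,(S-T)\,\df F=\int_XB_T\,\df\lambda\ge0,
\end{equation}
with zero value if and only if $\lambda$ is constant on each compression interval of $T$.

By Theorem~\ref{t:exist} and Lemma~\ref{l:mean}, an equilibrium exists. Let $(J;p,q)$ be any equilibrium.

\smallskip
\emph{Step 1: Firms' choices.} The function $v(x,\cdot)-q$ is strictly concave, so it has a unique maximizer $T(x)$, which is continuous in $x$. Each $(x,z)\in\supp(J)$ has $z=T(x)$, and $\supp(J)$ projects onto $X$. So $\supp(J)$ is the graph of $T$, and $J$ is the distribution of $(x,T(x))$ under $F$.

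Let $\lambda(x)=v_z(x,T(x))$. For $z=T(x)$, $y\in Y$, and $t\in(0,1]$, convexity and optimality give
\[
t(q(y)-q(z))\ge q(z+t(y-z))-q(z)\ge v(x,z+t(y-z))-v(x,z).
\]
Dividing by $t$ and letting $t\downarrow0$, we obtain
\begin{equation}\label{e:sub}
q(y)\ge q(T(x))+\lambda(x)(y-T(x)),\quad\text{for all }(x,y)\in X\times Y.
\end{equation}
Take $x<x'$. Adding \eqref{e:sub} at $(x,T(x'))$ and at $(x',T(x))$ yields $(\lambda(x')-\lambda(x))(T(x')-T(x))\ge0$. If $T(x')>T(x)$, then $\lambda(x')\ge\lambda(x)$. Otherwise $\lambda(x')>\lambda(x)$, by $v_{zz}<0<v_{xz}$, and this forces $T(x')=T(x)$. So $T$ and $\lambda$ are both increasing.

Finally, $T$ satisfies \eqref{F}. Since $J_Y\succeq G$, we have $B_T(\ol x)=0$ and, with $k=S(x)$,
\[
\int_{\ul x}^x(k-T)\,\df F\le\int_X(k-T)_+\,\df F\le\int_X(k-S)_+\,\df F=\int_{\ul x}^x(k-S)\,\df F.
\]

\smallskip
\emph{Step 2: The wage bill.} The function $R=q\circ S-q\circ T-\lambda\,(S-T)$ is continuous, and it is nonnegative by \eqref{e:sub}. Integrating it and using \eqref{e:parts} gives \eqref{e:key}:
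\[
0=\E_G[q]-\E_{J_Y}[q]=\int_XR\,\df F+\int_XB_T\,\df\lambda.
\]
Both terms are nonnegative. So $R=0$ on $X$, and $\lambda$ is constant on each compression interval.

If $T$ were constant on an open interval, then $\lambda$ would be strictly increasing there, by $v_{xz}>0$. The interval would then meet no compression interval, so on it $B_T=0$ and hence $T=S$. This is impossible, as $S$ is strictly increasing. So $T$ is strictly increasing.

\smallskip
\emph{Step 3: Uniqueness.} Let $\hat T$ be any matching for which $\hat\lambda(x)=v_z(x,\hat T(x))$ is increasing and is constant on each compression interval of $\hat T$. An upward jump of $\hat T$ would be a downward jump of $\hat\lambda$, so both are continuous. By \eqref{e:parts}, $\int\lambda(S-T)\,\df F=\int\hat\lambda(S-\hat T)\,\df F=0$, and therefore
\[
\int_X(\lambda-\hat\lambda)(T-\hat T)\,\df F=\int_X\lambda\,(S-\hat T)\,\df F+\int_X\hat\lambda\,(S-T)\,\df F\ge0,
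\]
again by \eqref{e:parts}. The integrand on the left is continuous and, by $v_{zz}<0$, strictly negative wherever $T\ne\hat T$. So $\hat T=T$. By Steps 1 and 2, this applies to the matching of every other equilibrium, which proves parts 1 and 2.

\smallskip
\emph{Step 4: Prices.} The function $p-v(\cdot,T(x))$ is minimized at $x$, where it equals $-q(T(x))$. So $p'(x)=v_x(x,T(x))$ at each interior point where $p'$ exists. As $p$ is Lipschitz, \eqref{e:p} holds with $c=p(\ul x)$, and $q(T(\ul x))=v(\ul x,T(\ul x))-c$. Likewise, \eqref{e:sub} gives $q'(y)=v_z(T^{-1}(y),y)$ at each $y\in(T(\ul x),T(\ol x))$ where $q'$ exists. This gives the first line of \eqref{e:q}.

Since $R(\ul x)=0$, the line in \eqref{e:sub} for $x=\ul x$ touches $q$ both at $T(\ul x)$ and at $S(\ul x)=\ul y$. By convexity, $q$ equals this line in between, which is the second line of \eqref{e:q}. The third follows in the same way from $R(\ol x)=0$.

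So all equilibrium prices satisfy \eqref{e:p}--\eqref{e:q} for some $c$. Conversely, equilibrium prices exist, and moving a constant from $q$ to $p$ preserves Definition~\ref{d:CEL}. Every $c\in\R$ therefore occurs, which proves part 3.
\end{proof}

\end{document}
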